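\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,ytableau,fullpage}
\ytableausetup{boxsize=1.35em,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\SSHT}{\mathrm{SSHT}}
\newcommand{\Yam}{\mathrm{Yam}}

\title{Crystal graphs for shifted tableaux by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Assaf and Kantarc\i\ O\u{g}uz that their lowering operators on semistandard shifted tableaux define a crystal graph satisfying Stembridge's axioms. We glue a shifted tableau to its mirror image and obtain a tableau of ordinary shape, which carries two commuting classical crystal structures. We show that each shifted operator becomes the product of one operator from each structure.
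\end{abstract}

\maketitle

\section{Introduction}

Schur $P$-polynomials, the generating polynomials of semistandard shifted tableaux, take the place of Schur polynomials in the projective representation theory of the symmetric group and in the Schubert calculus of isotropic Grassmannians. Sagan \cite{Sag87} and Worley \cite{Wor84} proved by shifted insertion that they are Schur positive. A crystal graph refines this positivity by sorting the tableaux into connected components, one for each Schur polynomial in the expansion.

Assaf and Kantarc\i\ O\u{g}uz \cite{AO18} defined such a graph by explicit lowering operators. Their proof, given in \cite{AO20}, checks by cases that the operators are well defined and satisfy the local axioms of Stembridge \cite{Ste03}. Hawkes, Paramonov, and Schilling \cite{HPS17} had obtained the same graph by following the crystal operators on words through Haiman's mixed insertion \cite{Hai89}.

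In this paper, we give a proof that uses no insertion algorithm and verifies no local axiom. Tableaux of ordinary shape with marked and unmarked entries carry two commuting crystal structures, with operators $f_i$ and $g_i$. We glue a shifted tableau $T$ to its mirror image to form such a tableau $D(T)$, and we prove that the shifted operators $F_i$ satisfy
\[ D(F_iT)=f_ig_iD(T). \]
Each component of the shifted graph is then the diagonal in a product $\SSYT_n(\lambda)\times\SSYT_n(\lambda)$. The six cases in the definition of $F_i$ all come from one computation on ribbons. The only substantial facts we quote are the classical crystal on Young tableaux and its compatibility with jeu de taquin.

Doubling and conversion are due to Haiman \cite{Hai89}; for conversion see also \cite{BSS96}. The closest precedent for our approach is a remark in \cite{HPS17}, credited there to the referee, which outlines a link between the shifted operators, Haiman's doubling of mixed insertion, and conversion as used by Shimozono and White \cite{SW01}. Liu \cite{Liu17} showed that suitable conversions preserve the ballot condition on reading words, and he also used the device of changing the mark on a corner cell. Hawkes \cite{Haw18} gave explicit operators for both kinds of letters on marked tableaux of ordinary shape. Section~\ref{sec:marked} rederives what we need of this material. Our contribution is the direct proof of the identity above, which rests on deleting an inert part of the tableau next to the main diagonal.

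In Section~\ref{sec:young}, we recall the classical crystal. In Section~\ref{sec:marked}, we compute the two families of operators on marked tableaux. In Section~\ref{sec:shifted}, we state the theorem and express the shifted operators through these families. In Section~\ref{sec:double}, we construct the double and finish the proof.

\section{Crystal graphs on Young tableaux}
\label{sec:young}

We draw diagrams in French notation. The cell $(r,c)$ lies in row $r$, column $c$, and \emph{diagonal} $c-r$, so diagonals are ordered from northwest to southeast. A \emph{skew shape} is a finite set of cells that is convex for the componentwise order. The \emph{row word} of a filling reads the rows left to right, starting with the top row. The \emph{diagonal word} reads the diagonals in order, each from top to bottom.

In a word in the letters $1,2$, pair each $2$ with a later $1$ as one pairs opening and closing parentheses. The unpaired letters form the \emph{reduced word}, in which all $1$s precede all $2$s. Write $v\sim w$ if $v$ and $w$ have the same reduced word. The \emph{active} letter is the last unpaired $1$, if there is one. The following facts are immediate.
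\begin{itemize}
\item Deleting an adjacent pair $21$ does not affect which other letters are unpaired.
\item A $1$ that directly follows a $2$, or directly precedes a $1$, is not active.
\item The reduced words of $v$ and $w$ determine which factor contains the active letter of $vw$, and that letter is then the active letter of its factor.
\end{itemize}
We use the same terms for the letters $i,i+1$ of an arbitrary word.

\begin{definition}
Let $S$ be a semistandard Young tableau of skew shape with entries at most $n$, and let $1\le i<n$. The \emph{lowering operator} $f_i$ changes the active $i$ in the row word of $S$ to $i+1$. If there is no active letter, then $f_iS=0$.
\end{definition}

\begin{theorem}[\cite{KN94,Lit95}; {\cite[Theorem 3.3.1]{vL01}}]
\label{thm:classical}
The operator $f_i$ preserves semistandardness, and it has a partial inverse, which changes the first unpaired $i+1$ to $i$. Moreover:
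\begin{enumerate}
\item Each connected component of the resulting colored graph has a unique vertex with no incoming edge. If this vertex has weight $\lambda$, then the component is isomorphic, preserving weights, to the graph $\SSYT_n(\lambda)$ on tableaux of straight shape $\lambda$.
\item The jeu de taquin slide into a given cell commutes with $f_i$. In particular, if $f_iS\ne0$, it vacates the same cell for $S$ and for $f_iS$.
\end{enumerate}
\end{theorem}

By \cite{Ste03}, a colored graph satisfies Stembridge's axioms exactly when each of its components is isomorphic to some $\SSYT_n(\lambda)$. We will construct these isomorphisms directly.

\section{Crystal graphs on marked tableaux}
\label{sec:marked}

Consider unmarked letters $1<\dots<n$ and marked letters $1'<\dots<n'$. Both $v$ and $v'$ have \emph{value} $v$. Fix a total order extending these two chains; by default it is the \emph{natural order} $1'<1<2'<2<\cdots$. A \emph{marked tableau} is a filling of a skew shape that weakly increases along rows and columns, with no unmarked letter repeated in a column and no marked letter repeated in a row.

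Suppose an unmarked letter $a$ and a marked letter $*$ are adjacent in the order. The cells holding them form a skew shape with no $2\times2$ block. It therefore has at most one cell on each diagonal, and its cells on consecutive diagonals are neighbors. Its components are the \emph{$\{a,*\}$-ribbons}. Each runs by steps east and south from its \emph{head} to its \emph{tail}, and the tableau conditions on it say exactly the following.
\begin{itemize}
\item[(R1)] If $*<a$, a cell entered by an east step holds $a$, a cell entered by a south step holds $*$, and the letter at the head is free.
\item[(R2)] If $a<*$, a cell left by an east step holds $a$, a cell left by a south step holds $*$, and the letter at the tail is free.
\end{itemize}

\begin{definition}[\cite{Hai89}]
\emph{Conversion} exchanges $a$ and $*$ in the order and refills each $\{a,*\}$-ribbon so as to keep its free letter.
\end{definition}

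For example, see Figure~\ref{fig:conversion}. Conversion preserves the number of each letter in each ribbon.

\begin{figure}[ht]
\[
\begin{ytableau} {\ast} & a & a \\ \none & \none & {\ast} & a \end{ytableau}
\qquad\longleftrightarrow\qquad
\begin{ytableau} a & a & {\ast} \\ \none & \none & a & {\ast} \end{ytableau}
\]
\caption{\label{fig:conversion}Conversion between $*<a$ and $a<*$, with free letter $*$.}
\end{figure}

Given a marked tableau, use conversions to move marked letters up in the order until all of them exceed all unmarked letters. Two such moves available at the same time involve four distinct letters, so they commute, and the result is independent of the choices. It consists of two semistandard Young tableaux: the unmarked part, and the transpose of the marked part. Let $f_i$ and $g_i$ act as the lowering operator on the first and on the second, respectively, and transport these operators back to the original order.

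\begin{proposition}
\label{prop:two}
The operators $f_i$ and $g_j$ commute with each other and with conversions, and each component of the graph they define is a product $\SSYT_n(\lambda)\times\SSYT_n(\mu)$. If $i$ and $i+1$ are adjacent in the order, then $f_i$ is the classical operator on the cells holding these letters. The same holds for $g_i$ and the letters $i',(i+1)'$, after transposing.
\end{proposition}

\begin{proof}
The first sentence follows from the construction and Theorem~\ref{thm:classical}(1). If $i$ and $i+1$ are adjacent, we can reach the final order by steps of two kinds: a conversion involving neither letter, or two conversions taking $*<i<i+1$ to $i<i+1<*$. We must see that each step commutes with the classical operator, which is clear for the first kind.

Conversion from $*<a$ to $a<*$ slides the letters $a$ by jeu de taquin into the cells of $*$, taken from the top down. Indeed, within a ribbon each hole travels to the end of its row if the head holds $*$, and to the end of the row above if the head holds $a$. The holes thus keep their order. A slide passes through the letters $i$ before it meets the letters $i+1$, so a step of the second kind is a sequence of slides of the tableau formed by $i$ and $i+1$. Theorem~\ref{thm:classical}(2) now applies. Transposing this commutation gives the claim for $g_i$.
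\end{proof}

In particular, in the natural order $f_i$ and $g_i$ act on the cells of value $i$ or $i+1$ as if no other cells were present. We therefore write $1,2,f,g$ for $i,i+1,f_i,g_i$ and keep only these cells. Call a diagonal \emph{thick} if it has two cells.

\begin{lemma}
\label{lem:reading}
In a marked tableau with letters $1<*<2$, the row word and the diagonal word of the unmarked letters have the same unpaired letters, in the same cells and the same order.
\end{lemma}

\begin{proof}
A diagonal has at most one letter from $\{1,*\}$ and at most one from $\{*,2\}$. So a thick diagonal holds $1$ and $2$, and gives an adjacent pair $21$ in the diagonal word. By convexity, the thick diagonals whose $1$ is in row $r$ occupy the first $m$ cells of row $r$ and the last $m$ cells of row $r+1$, for some $m$. They give a factor $2^m1^m$ of the row word. Delete all these letters. By convexity again, no remaining cell is strictly northeast of another, so both words list the remaining cells in the same order.
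\end{proof}

Let $X$ be a marked tableau with letters $1'<1<2'<2$. Let $u(X)$ be the diagonal word of its unmarked letters. Let $p(X)$ list the values of its marked letters, taking the diagonals in reverse order and reading each from top to bottom. Below, $y$ and $z$ are the cells north and east of a cell $x$. We use the same symbol for a cell and its entry, and an absent cell holds no letter.

\begin{lemma}
\label{lem:rule}
The numbers of times that $f$ and its inverse can be applied to $X$ are the numbers of unpaired $1$s and $2$s in $u(X)$. The same holds for $g$ and $p(X)$.
\begin{enumerate}
\item If $x$ is active in $u(X)$, then $z\ne1$, and $f$ acts as follows.
\begin{enumerate}
\item If $z=2'$, then $x$ becomes $2'$ and $z$ becomes $2$.
\item Otherwise, if $y\notin\{2',2\}$, then $x$ becomes $2$.
\item Otherwise, the $\{2',2\}$-ribbon through $y$ has $2'$ at its head, and each of its $2$s shares a diagonal with a $1$. Then $x$ becomes $2'$ and that head becomes $2$.
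\end{enumerate}
\item If $x$ is active in $p(X)$, then $y\ne1'$, and $g$ acts as follows.
\begin{enumerate}
\item If $y=1$, then $x$ becomes $1$ and $y$ becomes $2'$.
\item Otherwise, if $z\notin\{1,2'\}$, then $x$ becomes $2'$.
\item Otherwise, the $\{1,2'\}$-ribbon through $z$ has $1$ at its tail, and each of its $2'$s shares a diagonal with a $1'$. Then $x$ becomes $1$ and that tail becomes $2'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Rule 1 concerns only the letters $1<2'<2$, and rule 2 is its transpose for the letters $1'<1<2'$. So it suffices to prove the claims about $f$ for a tableau $X$ with letters $1<*<2$, writing $*$ for $2'$. Let $\hat X$ be its conversion to $1<2<*$. On $\hat X$ the operator $f$ is classical, and by Lemma~\ref{lem:reading} it can be read from the diagonal word $u(\hat X)$.

The diagonals meeting a $\{*,2\}$-ribbon $R$ give a factor of $u(X)$ and a factor of $u(\hat X)$. If a $1$ lies on one of these diagonals, then the cells north and northeast of it are in $R$. The northeast cell holds $2$ in $X$ by (R1), and the north cell holds $2$ in $\hat X$ by (R2). So in both factors every $1$ is paired. Both therefore reduce to $2^m$, where $m$ counts the $2$s of $R$ that, in $X$, are alone on their diagonals. It follows that $u(X)\sim u(\hat X)$, with the unpaired $1$s in the same cells.

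Changing $x$ to $2$ in $\hat X$ gives a tableau, so in $\hat X$ we have $z\ne1$ and $y\ne2$. Thus $y$, if present, holds $*$ in $\hat X$ and has no east neighbor. It is the tail of a ribbon $R_y$ with free letter $*$. Consequently $z$, if present, has no north neighbor and is the head of a ribbon $R_z$, whose free letter is the entry of $z$ in $X$. In $f\hat X$, the cells $R_y,x,R_z$ form a single ribbon. Its free letter is that of $R_z$, or is $2$ if $z$ is absent.

Now convert back using (R1). The head of the merged ribbon receives this free letter, $x$ receives $*$ if $y$ is present, $z$ receives $2$, and all other cells hold what they held in $X$. This is (a) if the free letter is $*$, and it is (b) or (c) if the free letter is $2$. Finally, the factor of $R_y$ directly precedes the unpaired letter $x$, so it has $m=0$, as claimed in (c).
\end{proof}

We record two properties of thick diagonals for the letters $1'<1<2'<2$. The lower cell of a thick diagonal has value $1$ and the upper cell has value $2$. Call the diagonal \emph{balanced} if both are marked or both are unmarked. It then contributes an adjacent pair $21$ to $p$ or $u$ and may be ignored.
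\begin{itemize}
\item[(T1)] The cell east of the lower cell and south of the upper cell is present and holds $1$ or $2'$.
\item[(T2)] A thick diagonal that directly follows a thick diagonal is balanced.
\end{itemize}
Both follow from (R1); in (T2), the two ribbons take the same step.

\section{Crystal graph on shifted tableaux}
\label{sec:shifted}

The \emph{shifted diagram} of a strict partition $\gamma$ has cells $(r,c)$ with $r\le c<r+\gamma_r$. The set $\SSHT_n(\gamma)$ of \emph{semistandard shifted tableaux} consists of its fillings that obey the conditions for marked tableaux in the natural order and have no mark on the main diagonal. The weight $\wt(T)$ counts the entries of each value. The cells of a given value again form ribbons obeying (R1), and (T1) and (T2) still hold.

The \emph{hook word} of $T$ lists, for each $j$ in decreasing order, the values of the marked entries of column $j$ from bottom to top, and then the unmarked entries of row $j$ from left to right.

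\begin{definition}[\cite{AO18}]
\label{def:shifted}
Write $1,2$ for $i,i+1$. If the hook word of $T$ has no active $1$, then $F_iT=0$. Otherwise let $x$ be the cell of the active letter, with north and east neighbors $y$ and $z$. If $x$ is unmarked, apply rule 1 of Lemma~\ref{lem:rule}, reading (c) as follows:
\begin{itemize}
\item[1(c)] $x$ becomes $2'$, and the head of the $\{2',2\}$-ribbon through $y$ loses its mark, if it has one.
\end{itemize}
If $x$ is marked, apply rule 2, reading (c) as follows:
\begin{itemize}
\item[2(c)] $x$ becomes $1$, and the first $1$ after $x$ along its $\{1',1\}$-ribbon whose east neighbor is not $1$ or $2'$ becomes $2'$.
\end{itemize}
\end{definition}

These are the operators $f'_i$ of \cite{AO18}. There the active letter is described, equivalently, as the end of the shortest prefix maximizing the excess of $1$s over $2$s. The direction in 2(c) is printed there as southwest, but the accompanying figure shows that southeast is meant.

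\begin{theorem}[\cite{AO18,AO20}]
\label{thm:main}
For $1\le i<n$, the operator $F_i$ is a well-defined map $\SSHT_n(\gamma)\to\SSHT_n(\gamma)\cup\{0\}$, injective where it is nonzero. Each component of the resulting graph is isomorphic, preserving weights, to some $\SSYT_n(\lambda)$. In particular, the graph satisfies Stembridge's axioms.
\end{theorem}

We begin by moving away from the main diagonal. Fix $i$, and let $\theta$ be the set of cells of $T$ with value $1$ or $2$. Let $k\ge0$ be the first diagonal of $\theta$ that is not thick, and call the diagonals $0,\dots,k-1$ the \emph{core}. They are balanced, by (T2) and because the main diagonal has no marks, and their entries depend only on $\theta$. If $\theta$ meets the main diagonal, then diagonal $k$ has exactly one cell $b$. This cell holds $1$ or $2$ when $k=0$, and holds $1$ or $2'$ when $k>0$, by (T1). If $\theta$ misses the main diagonal, then there is no core, and all references to $b$ are to be ignored.

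Let $\theta^\circ$ be $\theta$ without its core. It is a skew shape, because it is cut from the union of $\theta$ and its reflection along a diagonal with at most one cell. Let $Y=Y(T)$ be the restriction of $T$ to $\theta^\circ$, with any mark on $b$ removed. This identifies the possible fillings of $\theta$ with the marked tableaux of shape $\theta^\circ$ in which $b$ is unmarked.

For any marked tableau $Y$ of shape $\theta^\circ$, with $b$ marked or not, set $h(Y)=p(Y)u(Y)$ and
\[
\Phi Y=\begin{cases}
gY & \text{if the active letter of $h(Y)$ is in $p(Y)$,}\\
fY & \text{if the active letter of $h(Y)$ is in $u(Y)$,}\\
0 & \text{if there is no active letter.}
\end{cases}
\]
The component of $Y$ under $f$ and $g$ is a product of two strings. By Lemma~\ref{lem:rule}, its elements are indexed by the reduced words of $p$ and $u$, and $\Phi$ acts on the concatenation of these words by changing the active letter. Hence $\Phi$ is injective where nonzero, and $Y$ is in its image exactly when $h(Y)$ has an unpaired $2$.

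\begin{lemma}
\label{lem:corner}
Let $x$ be the active cell of $h(Y)$. If $x=b$, then $\Phi$ acts by rule 1(b) or 2(b). If $x\ne b$, then $\Phi$ does not change $b$, and the ribbon in rule 1(c), if that rule applies, does not contain $b$. In particular, $\Phi$ preserves the mark on $b$.
\end{lemma}

\begin{proof}
Let $x=b$. Since $y$ is absent, it suffices to rule out $z\in\{1,2'\}$. Suppose otherwise, and let $c$ be the first cell after $b$ that is alone on its diagonal. If $c\ne z$, then the diagonal of $z$ holds $z=2'$ and the $1'$ south of $b$, so it is balanced, and by (T2) so are all diagonals between $b$ and $c$. In either case $c\in\{1,2'\}$, using (T1) if $c\neq z$. Ignoring balanced diagonals, the letter $b$ of $h(Y)$ directly precedes a $1$ or directly follows a $2$. So $b$ is not active, a contradiction.

Let $x\ne b$. We must exclude that $b$ is the head in rule 1(c) or the cell $y$ in rule 2(a). Changing the mark on $b$ gives another marked tableau with the same word $h$ and the same active cell, since it only moves $b$ between the end of $p$ and the start of $u$. In the first case, take $b$ unmarked; this contradicts Lemma~\ref{lem:rule}, which says that the head holds $2'$. In the second, take $b$ marked; this contradicts $y\ne1'$.
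\end{proof}

\begin{proposition}
\label{prop:well}
The operator $F_i$ is well defined, changes only $\theta$, and satisfies $Y(F_iT)=\Phi Y(T)$, where $Y(0)=0$. It is injective where nonzero. A tableau $T$ is in its image exactly when $h(Y(T))$, or equivalently the hook word of $T$, has an unpaired $2$.
\end{proposition}

\begin{proof}
Regard $v'$ as $v-\frac12$, and extend $T$ across the main diagonal by placing $T(r,c)+\frac12$ in the cell $(c,r)$ for $r<c$. The result is a marked tableau of ordinary shape. Indeed, adding $\frac12$ preserves order and changes every mark, and at the main diagonal we have
\[ T(r-1,r)+\tfrac12\le T(r,r)<T(r,r+1)+\tfrac12. \]
The row word of its unmarked letters is the hook word of $T$. The diagonal word of its $1$s and $2$s becomes $h(Y)$ once the balanced diagonals of the core are ignored. By Lemma~\ref{lem:reading}, the two words have the same reduced word and the same active cell $x$.

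By Lemma~\ref{lem:corner}, $\Phi Y$ has $b$ unmarked, so if nonzero it corresponds to a shifted tableau. We check that Definition~\ref{def:shifted} produces this tableau. If $x=b$, then $\Phi$ just changes $b$ from $1$ to $2$. In $T$, if $k=0$, rule 1(b) does the same. If $k>0$, rule 1(c) changes $b$ to $2'$ and nothing else, since the ribbon through $y$ has its head on the main diagonal.

If $x\ne b$, then by Lemma~\ref{lem:corner} neither the core nor the mark on $b$ plays any role, and only the two readings of 2(c) need comparing. Let $R$ be the $\{1,2'\}$-ribbon through $z$. By Lemma~\ref{lem:rule}, every diagonal of $R$ has a cell of value $1$, so the tail of $R$ is a $1$ on the $\{1',1\}$-ribbon of $x$. Every $1$ between $x$ and this tail lies in $R$ and has east neighbor $1$ or $2'$ by (R2), while the tail does not. So the two readings agree.

The remaining claims follow from those for $\Phi$, because $\Phi$ preserves the mark on $b$.
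\end{proof}

\section{Doubling of shifted tableaux}
\label{sec:double}

The \emph{double} of a shifted diagram has two cells for each cell $(r,c)$: the cell $(r,c+1)$ in its right half and the cell $(c,r)$ in its left half. It is an ordinary Young diagram.

\begin{definition}
For $T\in\SSHT_n(\gamma)$, the \emph{double} $D(T)$ has $T$ as its right half. In the left half, reflect each $\{v',v\}$-ribbon $R$ of $T$ and fill it with $v'$ and $v$ by (R1), marking its head exactly when the head of $R$ is unmarked.
\end{definition}

For example, see Figure~\ref{fig:double}. The cells of value at most $v$ in $D(T)$ form a Young diagram. A ribbon of $T$ that starts on the main diagonal is entered from its reflection by an east step, in agreement with (R1). Thus $D(T)$ is a marked tableau, and each ribbon joining its halves has a marked head. The map $D$ is injective. A ribbon $R$ and its reflection together contain $|R|$ letters of each kind, so the marked and the unmarked letters of $D(T)$ each have weight $\wt(T)$.

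\begin{figure}[ht]
\[
T=\begin{ytableau} \none & 2 \\ 1 & 1 & 2 \end{ytableau}
\quad\xrightarrow{\ F_1\ }\quad
\begin{ytableau} \none & 2 \\ 1 & 2' & 2 \end{ytableau}
\]
\[
D(T)=\begin{ytableau} 2' \\ 1' & 2' & 2 \\ 1' & 1 & 1 & 2 \end{ytableau}
\quad\xrightarrow{\ f_1\ }\quad
\begin{ytableau} 2' \\ 1' & 2 & 2 \\ 1' & 1 & 2' & 2 \end{ytableau}
\quad\xrightarrow{\ g_1\ }\quad
\begin{ytableau} 2' \\ 2' & 2 & 2 \\ 1' & 1 & 2' & 2 \end{ytableau}=D(F_1T)
\]
\caption{\label{fig:double}A shifted operator and its effect on the double. Here $k=1$ and $x=b$.}
\end{figure}

\begin{theorem}
\label{thm:double}
We have $D(F_iT)=f_ig_iD(T)$, where $D(0)=0$. Moreover, $T$ is in the image of $F_i$ if and only if $D(T)$ is in the image of $f_i$, and likewise for $g_i$.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:shifted} and consider only the cells of value $1$ or $2$. Let $Y^*$ be obtained from $Y$ by transposing, changing every mark, and converting back to the natural order. On ribbons, this is the recipe defining the left half of the double. Transposing and changing marks commutes with conversions and exchanges $f$ with $g$. So Proposition~\ref{prop:two} and Lemma~\ref{lem:rule} give
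\begin{equation}
\label{eq:star}
(fY)^*=g(Y^*),\qquad (gY)^*=f(Y^*),\qquad u(Y^*)\sim p(Y),\qquad p(Y^*)\sim u(Y).
\end{equation}

From northwest to southeast, $D(T)$ consists of $Y^*$, then $2k$ thick diagonals, then $Y$, except that $b$ carries its mark from $T$. Let $\bar b$ be the reflection of $b$. If $k=0$, then $b$ is directly east of $\bar b$. If $k>0$, the first middle diagonal consists of the cells $s$ and $t$ south and east of $\bar b$. Since ribbons joining the halves have marked heads, (R1) gives
\[
s=1',\qquad (t,b)=\begin{cases}(2',1)&\text{if $b$ has value $1$,}\\ (2,2')&\text{if $b$ has value $2$.}\end{cases}
\]
The other middle diagonals are balanced by (T2), and their entries depend only on $\theta$. Write $[Z,Y]$ for this filling with $Z$ in place of $Y^*$, so that $D(T)=[Y^*,Y]$.

After deleting adjacent pairs $21$ from the middle, the words of $[Z,Y]$ become
\begin{equation}
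\label{eq:words}
u(Z)u(Y)\qquad\text{and}\qquad p(Y)p(Z),
\end{equation}
with each $1$ coming from the same cell. This is clear unless $(t,b)=(2,2')$. In that case $t$ supplies the $2$ that $b$ contributes to $u(Y)$, while $b$ and $s$ form a pair $21$ in the second word. By \eqref{eq:star}, both words of $D(T)$ are therefore equivalent to $h(Y)$. With Proposition~\ref{prop:well}, this proves the second claim, and also the first when $F_iT=0$.

Now let $Y'=\Phi Y\ne0$, and let $x$ be the active cell of $h(Y)$. Call the operator by which $\Phi$ acts, $f$ or $g$, the \emph{first} operator, and call the other the \emph{second}. We show that they act in turn by
\[ [Y^*,Y]\longmapsto[Y^*,Y']\longmapsto[(Y')^*,Y']=D(F_iT). \]

By \eqref{eq:star} and \eqref{eq:words}, the active cell for the first operator on $[Y^*,Y]$ is $x$. If $x\ne b$, then by Lemma~\ref{lem:corner} the rule acts just as it does on $Y$. If $x=b$, the first operator is $f$, and $z\neq2'$. When $k=0$, rule 1(b) changes $b$ to $2$. When $k>0$, the ribbon through $y$ has head $t$, and rule 1(c) changes $(t,b)$ from $(2',1)$ to $(2,2')$. In all cases we obtain $[Y^*,Y']$.

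The first operator does not change the reduced word that governs the second. So the word \eqref{eq:words} for the second operator on $[Y^*,Y']$ again has factors equivalent to $p(Y)$ and $u(Y)$, in that order. This time the active letter is in the factor coming from $Y^*$. By \eqref{eq:star}, the second operator takes $Y^*$ by itself to $(Y')^*$, and it remains to see that the surrounding cells do not alter the rule.

The only cells that a rule consults on diagonals after the active cell are its east neighbor and, in 2(c), the ribbon through that neighbor. So the surroundings can matter only if, in $Y^*$, the cell $\bar b$ is active in rule 1 or 2(b), or is the tail in 2(c). In each of these cases the value of $\bar b$ changes. Then the value of $b$ differs in $Y$ and $Y'$, so $x=b$ by Lemma~\ref{lem:corner}, and the second operator is $g$. The neighbors of $\bar b$ outside $Y^*$ are now $b=2$ if $k=0$, and $s=1'$ and $t=2$ if $k>0$. None of them is $1$ or $2'$, so rule 2 is unaffected.
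\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:well} shows that $F_i$ is well defined and injective where nonzero. Each edge increases the sum of the values, so every component contains a tableau $T$ with no incoming edge. Let $\lambda=\wt(T)$. By Theorem~\ref{thm:double}, $D(T)$ has no incoming edge for any $f_i$ or $g_i$, and both of its weights are $\lambda$. By Proposition~\ref{prop:two}, its component is $\SSYT_n(\lambda)\times\SSYT_n(\lambda)$, with $D(T)=(U,U)$ for the source $U$ of $\SSYT_n(\lambda)$. The products $f_ig_i$ act by $(A,A)\mapsto(f_iA,f_iA)$. Since $D$ is injective and respects both outgoing and incoming edges, it maps the component of $T$ isomorphically onto the diagonal $\{(A,A)\}\cong\SSYT_n(\lambda)$.
\end{proof}

Summing over the components gives the Schur expansion of the Schur $P$-polynomial.

\begin{corollary}[\cite{AO18}]
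Let $\Yam(\gamma)$ be the set of $T\in\SSHT_n(\gamma)$ whose hook word has, for each $i$, every $i+1$ paired with a later $i$. Then
\[ P_\gamma(x_1,\dots,x_n)=\sum_{T\in\Yam(\gamma)}s_{\wt(T)}(x_1,\dots,x_n). \]
\end{corollary}

The queer operator $F_0$ of \cite{AO18} is nonzero when $T$ has an entry $1$ and no entry $2'$, these now being the actual letters. It changes the rightmost $1$ to $2$ if that cell is on the main diagonal, and to $2'$ otherwise.

\begin{corollary}[\cite{AO18}]
The operators $F_0,F_1,\dots,F_{n-1}$ define an abstract queer crystal in the sense of \cite{GJKKK14}. That is, in addition to Theorem~\ref{thm:main}, $F_0$ changes weights as $F_1$ does and has a partial inverse, and both maps commute with $F_i$ and its inverse, preserving $i$-string lengths, for $i\ge3$.
\end{corollary}

\begin{proof}
The cells of value $1$ form an initial segment of the first row, and the absence of $2'$ makes $F_0T$ semistandard. The changed cell is the unique $2'$ of $F_0T$ if there is one, and is $(1,1)$ otherwise, so $F_0$ is injective where nonzero. Finally, $F_0$ involves only the values $1,2$, while $F_i$ involves only the values $i,i+1$.
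\end{proof}

\begin{thebibliography}{99}

\bibitem{AO18} S.~Assaf and E.~Kantarc\i\ O\u{g}uz, \emph{Crystal graphs for shifted tableaux}, S\'em. Lothar. Combin. \textbf{80B} (2018); arXiv:1802.07352.

\bibitem{AO20} S.~Assaf and E.~Kantarc\i\ O\u{g}uz, \emph{Toward a local characterization of crystals for the quantum queer superalgebra}, Ann. Comb. \textbf{24} (2020); arXiv:1803.06317.

\bibitem{BSS96} G.~Benkart, F.~Sottile, and J.~Stroomer, \emph{Tableau switching: algorithms and applications}, J. Combin. Theory Ser. A \textbf{76} (1996), 11--43.

\bibitem{GJKKK14} D.~Grantcharov, J.~H.~Jung, S.-J.~Kang, M.~Kashiwara, and M.~Kim, \emph{Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux}, Trans. Amer. Math. Soc. \textbf{366} (2014), 457--489.

\bibitem{Hai89} M.~Haiman, \emph{On mixed insertion, symmetry, and shifted Young tableaux}, J. Combin. Theory Ser. A \textbf{50} (1989), 196--225.

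\bibitem{Haw18} G.~Hawkes, \emph{Crystal structures for double Stanley symmetric functions}, arXiv:1809.04433.

\bibitem{HPS17} G.~Hawkes, K.~Paramonov, and A.~Schilling, \emph{Crystal analysis of type $C$ Stanley symmetric functions}, Electron. J. Combin. \textbf{24} (2017); arXiv:1704.00889.

\bibitem{KN94} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem{vL01} M.~A.~A.~van Leeuwen, \emph{The Littlewood--Richardson rule, and related combinatorics}, MSJ Memoirs \textbf{11} (2001), 95--145; arXiv:math/9908099.

\bibitem{Lit95} P.~Littelmann, \emph{Crystal graphs and Young tableaux}, J. Algebra \textbf{175} (1995), 65--87.

\bibitem{Liu17} R.~I.~Liu, \emph{A simplified Kronecker rule for one hook shape}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1412.2180.

\bibitem{Sag87} B.~E.~Sagan, \emph{Shifted tableaux, Schur $Q$-functions, and a conjecture of R.~Stanley}, J. Combin. Theory Ser. A \textbf{45} (1987), 62--103.

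\bibitem{SW01} M.~Shimozono and D.~E.~White, \emph{A color-to-spin domino Schensted algorithm}, Electron. J. Combin. \textbf{8} (2001), R21.

\bibitem{Ste03} J.~R.~Stembridge, \emph{A local characterization of simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem{Wor84} D.~R.~Worley, \emph{A theory of shifted Young tableaux}, Ph.D. thesis, Massachusetts Institute of Technology, 1984.

\end{thebibliography}

\end{document}
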